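\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Reg}{\mathit{Regret}}

\begin{document}
\title{Fast and Furious Learning without Counting Rotations:\\
A Short Proof of $\Theta(\sqrt{T})$ Regret with Fixed Step Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bailey and Piliouras proved that gradient descent with any fixed step size has
regret $O(\sqrt{T})$ in every 2x2 zero-sum game with a unique fully mixed Nash
equilibrium, and that this rate is tight. We give a self-contained proof of the
upper bound in about a page, and a short proof of the lower bound. The argument
adapts Robinson's analysis of fictitious play. It does not follow the trajectory
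and makes no use of the equilibrium. As a result it covers all 2x2 zero-sum
games, with an explicit leading constant that is independent of the step size
and the initial condition.
\end{abstract}

\section{Introduction}

Against an adversary, online gradient descent with a fixed step size can suffer
linear regret. Bailey and Piliouras \cite{BP19} discovered that it does much
better against itself. In a 2x2 zero-sum game with a unique fully mixed
equilibrium, its regret is $O(\sqrt{T})$ for every step size and every initial
condition.

Their proof describes the orbit in detail. After normalizing the payoff matrix
and computing the energy of the system piece by piece, they show that the payoff
vectors rotate through four regions. Using the divergence theorem of
\cite{BP18}, they show that the strategies eventually stay on the boundary.
A five-case analysis then estimates the energy gained in each region, and a
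six-case analysis estimates the time spent there.

All of these steps can be avoided. Take any window of consecutive iterations and
ask whether some pure strategy goes unused in it.
\begin{itemize}
\item[i)] If so, its owner has only one other strategy and therefore stands
still. The bounds on the energy increments telescope, and the energy
\emph{grows} by $O(1)$ over the whole window.
\item[ii)] If not, every strategy was recently close to being its owner's best
one. The energy \emph{itself} is then at most of the order of the length of
the window.
\end{itemize}
Cutting time into $\sqrt{T}$ windows of length $\sqrt{T}$ bounds the energy, and
with it the regret, by $O(\sqrt{T})$. This dichotomy goes back to Robinson's
convergence proof for fictitious play \cite{Robinson}. Our observation is that
it survives regularization when it is applied to the regularized energy.

\medskip
{\bf Our results.}
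We prove the main theorem of Bailey and Piliouras \cite[Theorem~3]{BP19} with
explicit constants and with no assumption on the equilibria
(Theorem~\ref{thm:regret}). The entire proof consists of
Section~\ref{sec:geometry} and one paragraph of Section~\ref{sec:regret}, and it
relies on no outside result. We also recover their time-average convergence
(Corollary~\ref{cor:average}) and their matching lower bound
(Theorem~\ref{thm:lower}). Appendix~\ref{app:extensions}, which is not needed
for these results, carries the method over to games of any size, at a slower
sublinear rate, and to other regularizers in 2x2 games.

\section{Preliminaries}

Player $i\in\{1,2\}$ has $n_i$ pure strategies, and $\X_i$ is the simplex of
probability vectors on them. A zero-sum game is a matrix
$A\in\mathbb{R}^{n_1\times n_2}$. At the profile $(x_1,x_2)$, player 2 pays
$x_1\cdot Ax_2$ to player 1. We write
\[
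L=\max_{j,k}A_{jk}-\min_{j,k}A_{jk}
\]
for the range of the payoffs. Exchanging the players replaces $A$ by
$-A^\intercal$ and preserves $L$.

\subsection{Gradient Descent with a Fixed Step Size}

Fix $\eta>0$ and arbitrary initial payoff vectors $y_i^0\in\mathbb{R}^{n_i}$.
As in \cite{BP19}, gradient descent means follow-the-regularized-leader (FTRL)
with the Euclidean regularizer. For $t\geq0$,
\begin{equation}\tag{GD}\label{eq:GD}
x_i^t=\argmax_{x\in\X_i}\left\{x\cdot y_i^t-\frac{\|x\|_2^2}{2\eta}\right\},
\qquad
y_1^{t+1}=y_1^t+Ax_2^t,
\qquad
y_2^{t+1}=y_2^t-A^\intercal x_1^t.
\end{equation}
The \emph{window} $[s,t]$ consists of the iterations $s,s+1,\dots,t$ and has
length $t-s$. Strategy $j$ of player $i$ is \emph{used} in the window if
$x_{ij}^\tau>0$ for some $\tau\in[s,t]$.

\subsection{Regret}

The regret of player 1 through iteration $T$ is
\[
\Reg_1(T)=\max_{x\in\X_1}\sum_{t=0}^T x\cdot Ax_2^t-\sum_{t=0}^T x_1^t\cdot Ax_2^t,
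\]
and $\Reg_2(T)$ is defined by exchanging the players.

\section{The Energy of Gradient Descent}\label{sec:geometry}

Let $h_i^*(y)=\max_{x\in\X_i}\{x\cdot y-\|x\|_2^2/(2\eta)\}$ be the optimal
value in (\ref{eq:GD}). Define the \emph{energy}, normalized so that $r^0=0$,
and the \emph{spread} of a payoff vector by
\[
r^t=\sum_{i=1}^2\left(h_i^*(y_i^t)-h_i^*(y_i^0)\right),
\qquad
d_i^t=\max_j y_{ij}^t-\min_j y_{ij}^t .
\]
We need two facts about $h_i^*$. Substituting $x_i^t$ into the maximization at
time $t+1$, and $x_i^{t+1}$ into the maximization at time $t$, gives
\begin{equation}\label{eq:step}
x_i^t\cdot(y_i^{t+1}-y_i^t)\;\leq\;h_i^*(y_i^{t+1})-h_i^*(y_i^t)
\;\leq\;x_i^{t+1}\cdot(y_i^{t+1}-y_i^t).
\end{equation}
Since $0\leq\|x\|_2^2\leq1$ on the simplex, we also have
\begin{equation}\label{eq:linear}
x\cdot y_i^t-\frac{1}{2\eta}\;\leq\;h_i^*(y_i^t)\;\leq\;x\cdot y_i^t+d_i^t
\qquad\text{for every }x\in\X_i .
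\end{equation}
The first lemma bounds regret by energy. The other two are the alternatives
i) and ii) above.

\begin{lem}\label{lem:regret}
$\Reg_i(T)\leq r^{T+1}+d_i^0+1/(2\eta)$.
\end{lem}
\begin{proof}
By symmetry take $i=1$. For any $x\in\X_1$, inequalities (\ref{eq:linear}) and
(\ref{eq:step}) give, respectively,
\begin{align*}
\sum_{t=0}^T x\cdot Ax_2^t
&=x\cdot y_1^{T+1}-x\cdot y_1^0
\leq h_1^*(y_1^{T+1})-h_1^*(y_1^0)+d_1^0+\frac{1}{2\eta},\\
-\sum_{t=0}^T x_1^t\cdot Ax_2^t
&=\sum_{t=0}^T x_2^t\cdot(y_2^{t+1}-y_2^t)
\leq h_2^*(y_2^{T+1})-h_2^*(y_2^0).
\end{align*}
Add the two lines.
\end{proof}

\begin{lem}\label{lem:still}
If one player's mixed strategy is constant on $[s,t]$, then $r^t\leq r^s+L$.
\end{lem}
\begin{proof}
By symmetry assume $x_1^s=\dots=x_1^t=x$. For $s\leq\tau<t$, the upper bound in
(\ref{eq:step}) gives
\[
r^{\tau+1}-r^\tau\leq x_1^{\tau+1}\cdot Ax_2^\tau-x_1^\tau\cdot Ax_2^{\tau+1}
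=x\cdot Ax_2^\tau-x\cdot Ax_2^{\tau+1}.
\]
Summing over $\tau$ yields $r^t-r^s\leq x\cdot Ax_2^s-x\cdot Ax_2^t\leq L$.
\end{proof}

\begin{lem}\label{lem:used}
If all pure strategies of both players are used in $[s,t]$, then
$r^t\leq 2L(t-s)+3/\eta$.
\end{lem}
\begin{proof}
We may assume $t\geq1$. Let $\bar x_i$ be the average of
$x_i^0,\dots,x_i^{t-1}$, so that $y_1^t-y_1^0=tA\bar x_2$ and
$y_2^t-y_2^0=-tA^\intercal\bar x_1$. Applying (\ref{eq:linear}) with
$x=\bar x_i$ at times $t$ and $0$,
\begin{equation}\label{eq:spread}
r^t\leq t\,\bar x_1\cdot A\bar x_2-t\,\bar x_2\cdot A^\intercal\bar x_1
+d_1^t+d_2^t+\frac1\eta
=d_1^t+d_2^t+\frac1\eta .
\end{equation}
Now let $j\neq k$ be strategies of player $i$, and choose $\tau\in[s,t]$ with
$x_{ij}^\tau>0$. Moving a little probability from $j$ to $k$ cannot improve the
objective in (\ref{eq:GD}), so
$y_{ik}^\tau-y_{ij}^\tau\leq(x_{ik}^\tau-x_{ij}^\tau)/\eta\leq1/\eta$.
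The difference $y_{ik}-y_{ij}$ changes by at most $L$ per iteration. Hence
$d_i^t\leq1/\eta+L(t-s)$, and (\ref{eq:spread}) gives the claim.
\end{proof}

\section{Tight Regret in 2x2 Zero-Sum Games}\label{sec:regret}

\begin{thm}\label{thm:regret}
For every 2x2 zero-sum game, every $\eta>0$, all initial payoff vectors and all
$T\geq0$, the iterates of (\ref{eq:GD}) satisfy
\[
\Reg_i(T)\leq 3L\left\lceil\sqrt{T+1}\,\right\rceil+\frac{7}{2\eta}+d_i^0,
\qquad i=1,2.
\]
In particular, $\Reg_i(T)\in O(\sqrt{T})$.
\end{thm}

The usual passage from regret to equilibrium gives the following consequence.

\begin{cor}\label{cor:average}
In the setting of Theorem~\ref{thm:regret}, the average utility of player 1
converges to the value of the game, and the average strategy profile converges
to the set of Nash equilibria.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:regret}]
Let $m=\lceil\sqrt{T+1}\,\rceil$ and $t_j=\min\{jm,T+1\}$, so that $t_0=0$ and
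$t_m=T+1$. If some pure strategy is unused in the window $[t_{j-1},t_j]$, then
its owner plays the other pure strategy throughout, and Lemma~\ref{lem:still}
applies. Otherwise Lemma~\ref{lem:used} applies. Thus
\[
r^{t_j}\leq\max\left\{r^{t_{j-1}}+L,\ 2Lm+\frac3\eta\right\},
\qquad j=1,\dots,m.
\]
Since $r^0=0$, induction gives $r^{t_j}\leq 2Lm+3/\eta+jL$. Take $j=m$ and apply
Lemma~\ref{lem:regret}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:average}]
Let $\bar x_i$ and $\bar u$ be the averages of $x_i^t$ and $x_1^t\cdot Ax_2^t$
over $0\leq t\leq T$, and let $v$ be the value of the game. Then
\[
\bar u-\frac{\Reg_2(T)}{T+1}=\min_{x_2\in\X_2}\bar x_1\cdot Ax_2
\;\leq\; v\;\leq\;
\max_{x_1\in\X_1}x_1\cdot A\bar x_2=\bar u+\frac{\Reg_1(T)}{T+1}.
\]
By Theorem~\ref{thm:regret}, the minimum, the maximum and $\bar u$ are all
within $O(1/\sqrt T)$ of $v$. Hence every limit point of $(\bar x_1,\bar x_2)$
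in the compact set $\X_1\times\X_2$ is an equilibrium.
\end{proof}

The example of \cite[Theorem~5]{BP19} shows that the rate cannot be improved.

\begin{thm}\label{thm:lower}
For Matching Pennies,
$A=\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$, with $\eta=1$
and $y_1^0=y_2^0=(1,0)$, the iterates of (\ref{eq:GD}) satisfy
$\Reg_1(T)\in\Theta(\sqrt T)$.
\end{thm}

Appendix~\ref{app:lower} proves this by counting how often player 1 switches
strategy.

\section{Related Work}

\textit{Fixed step sizes in zero-sum games.}
The closest work is \cite{BP19}, to which the $\Theta(\sqrt T)$ result is due.
Its longer analysis also describes the shape of the orbits and shows that they
end up on the boundary. We neither use nor reprove those facts. Lazarsfeld,
Piliouras, Sim and Wibisono \cite{LPSW} develop the analogy between gradient
descent and fictitious play. They obtain $O(\sqrt T)$ regret in weighted
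rock-paper-scissors games, for almost all symmetric initializations and
sufficiently large step sizes, by showing that play cycles through the vertices
in a fixed order.

\textit{Energy and regret.}
The energy comes from the continuous-time analysis of \cite{MPP}, and is used in
discrete time in \cite{BP18,BP19}. The right half of (\ref{eq:step}) is the
be-the-leader inequality \cite{KV}, and the left half underlies the known lower
bounds on the regret of FTRL \cite{GMM}. Lemma~\ref{lem:regret} is a standard
consequence, and a version for total regret appears in \cite{LPSW}.

\textit{Fictitious play.}
The plan of our proof is Robinson's \cite{Robinson}. She separates the windows
in which every strategy is a best response at some time from those in which play
is confined to a smaller game. Lemma~\ref{lem:used} is the regularized form of
her estimate for the first kind. Shapiro \cite{Shapiro} extracted the
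convergence rate $O(T^{-1/(n_1+n_2-2)})$ from her induction, and
Theorem~\ref{thm:large} transfers that rate to gradient descent. Convergence of
time averages is also known for fictitious play with vanishing best-response
errors \cite{vdG,LC}. This bears on FTRL with a fixed step size, whose iterates
are $O(1/t)$-best responses to the opponent's average play, but it does not by
itself give a regret rate.

\section{Conclusion}

The $O(\sqrt T)$ regret of gradient descent in 2x2 zero-sum games follows from
two facts. The energy barely grows while one player stands still, and it is
small when all strategies have been used recently. Bailey and Piliouras
anticipated that sublinear regret would extend to larger games and to other FTRL
dynamics. Appendix~\ref{app:extensions} establishes each extension separately.
We do not determine the optimal exponent in larger games. For fictitious play,
the regret exponent can be arbitrarily close to one \cite{ALW}.

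\appendix

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\begin{proof}
By Theorem~\ref{thm:regret}, only the lower bound is needed. Let
$z_i^t=y_{i1}^t-y_{i2}^t$ and let $\sigma_i^t$ be its sign. Since $\eta=1$,
player $i$ plays $(1,0)$ if $z_i^t\geq1$ and $(0,1)$ if $z_i^t\leq-1$. We have
$z_1^0=z_2^0=1$, so by induction both $z_i^t$ are odd integers and
\[
z_1^{t+1}=z_1^t+2\sigma_2^t,\qquad z_2^{t+1}=z_2^t-2\sigma_1^t .
\]
Player 1 earns $\sigma_1^t\sigma_2^t=\pm1$, so each iteration has a winner and a
loser. The winner's $|z_i|$ rises by $2$. The loser's $|z_i|$ falls by $2$
unless it equals $1$, in which case it stays at $1$ and the loser switches
strategy. If $N$ is the number of $t\leq T$ with $x_1^{t+1}\neq x_1^t$, it
follows that $|z_1^{T+1}|=1+2\sum_{t=0}^T\sigma_1^t\sigma_2^t+2N$. The two pure
strategies of player 1 would have earned $\pm(z_1^{T+1}-1)/2$ in total.
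Therefore
\[
\Reg_1(T)\geq\frac{|z_1^{T+1}|-1}{2}-\sum_{t=0}^T\sigma_1^t\sigma_2^t=N .
\]

Call a maximal run of iterations with the same profile a phase. We claim that
phase $n\geq1$ begins with $|z_i|=1$ for the winner and $|z_i|=2n-1$ for the
loser. This holds for $n=1$. If it holds for $n$, the loser switches after
exactly $n$ iterations, when the winner has reached $2n+1$. The two then
exchange roles, which gives the claim for $n+1$. So the first $n$ phases take
$n(n+1)/2$ iterations, and player 1 switches at the end of every even phase.
Hence $N\geq\lfloor n/2\rfloor$ whenever $n(n+1)/2\leq T+1$, and
$\Reg_1(T)\geq\sqrt{T/2}-O(1)$.
\end{proof}

\section{Extensions of Theorem~\ref{thm:regret}}\label{app:extensions}

\subsection{Regret is Sublinear in Games of Any Size}

Section~\ref{sec:geometry} did not assume $n_1=n_2=2$, so Robinson's full
induction is available.

\begin{thm}\label{thm:large}
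Let $k=n_1+n_2-2\geq1$. For every $n_1\times n_2$ zero-sum game, every $\eta>0$
and all initial payoff vectors, the iterates of (\ref{eq:GD}) satisfy
$\Reg_i(T)\in O(T^{1-1/k})$.
\end{thm}
\begin{proof}
Fix an integer $m\geq1$ and let $C=2L+3/\eta$. We show by induction on $k$ that
\[
r^t\leq kCm^{k-1}\qquad\text{for all }t\leq m^k,
\]
for all games with $k+2$ pure strategies in total and payoff range at most $L$,
and for all initial payoff vectors. The theorem then follows from
Lemma~\ref{lem:regret} with $m=\lceil(T+1)^{1/k}\rceil$.

If $k=1$, one player has a single strategy and Lemma~\ref{lem:still} applies.
If $k\geq2$, cut $[0,t]$ into $m$ consecutive windows of length at most
$m^{k-1}$. A window in which all strategies are used ends with energy at most
$Cm^{k-1}$, by Lemma~\ref{lem:used}. In any other window, delete an unused
strategy. Within that window, this changes neither the maximizers nor the
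optimal values in (\ref{eq:GD}). The window is therefore a run of (\ref{eq:GD})
on a smaller game, with the same energy increments. By induction the energy
grows over it by at most $(k-1)Cm^{k-2}$. As in the proof of
Theorem~\ref{thm:regret}, we obtain
$r^t\leq Cm^{k-1}+m(k-1)Cm^{k-2}=kCm^{k-1}$.
\end{proof}

\subsection{Other Regularizers Have the Same Rate in 2x2 Games}

Under multiplicative weights no strategy is ever unused. With two strategies,
monotonicity can take the place of standing still.

\begin{thm}\label{thm:ftrl}
Replace $\|x\|_2^2/2$ in (\ref{eq:GD}) by any continuous, strictly convex
function $h_i:\X_i\to\mathbb{R}$, which may differ between the players. For
every 2x2 zero-sum game, every $\eta>0$ and all initial payoff vectors,
$\Reg_i(T)\leq5L\sqrt{T}+O(1)$.
\end{thm}
\begin{proof}
After adding constants to the regularizers, $0\leq h_i/\eta\leq M$ for some $M$.
Define $h_i^*$ and $r^t$ using $h_i$. Then (\ref{eq:step}), (\ref{eq:linear}),
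(\ref{eq:spread}) and Lemma~\ref{lem:regret} hold at all times, by the same
proofs, with $M$ in place of $1/(2\eta)$.

Let $z_i^t=y_{i1}^t-y_{i2}^t$, which changes by at most $L$ per iteration. The
probability $x_{i1}^t$ is a fixed function of $z_i^t$. This function is
nondecreasing, because (\ref{eq:step}) holds for any two payoff vectors $y,y'$
with maximizers $x,x'$ and gives $(x'-x)\cdot(y'-y)\geq0$. Each player's payoffs
are affine in the opponent's probability, so there are monotone functions
$g_1,g_2:\mathbb{R}\to\mathbb{R}$ with
\[
z_2^{t+1}-z_2^t=g_1(z_1^t),\qquad z_1^{t+1}-z_1^t=g_2(z_2^t).
\]
Choose $K>0$ such that, on each of the half-lines $[K,\infty)$ and
$(-\infty,-K]$, neither $g_i$ takes both positive and negative values. Since
$\sum_i x_i^t\cdot(y_i^{t+1}-y_i^t)=0$, inequality (\ref{eq:step}) also gives
\begin{equation}\label{eq:path}
r^{t+1}-r^t\leq\sum_{i=1}^2(x_i^{t+1}-x_i^t)\cdot(y_i^{t+1}-y_i^t)
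\leq L\sum_{i=1}^2|x_{i1}^{t+1}-x_{i1}^t| .
\end{equation}

Consider a window $[s,t]$ of length at most $m=\lceil\sqrt{T+1}\,\rceil$. If
both $|z_i^t|\leq K+Lm$, then $r^t\leq2(K+Lm+M)$ by (\ref{eq:spread}). Otherwise
one of them, say $z_1$, stays in one of the two half-lines throughout the
window. Then $z_2$ is monotone on the window. The increments $g_2(z_2)$ of $z_1$
are therefore monotone too, so $z_1$ reverses direction at most once. Thus
$x_{21}$ travels a distance of at most $1$ and $x_{11}$ a distance of at most
$2$, and (\ref{eq:path}) gives $r^t\leq r^s+3L$. Using the $m$ windows from the
proof of Theorem~\ref{thm:regret}, we get $r^{T+1}\leq5Lm+2K+2M$.
Lemma~\ref{lem:regret} finishes the proof.
\end{proof}

Rescaling $h_i$ changes the step size of player $i$, so Theorem~\ref{thm:ftrl}
also covers players with different fixed step sizes.

\end{document}
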